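# The Complexity of Observing Boolean Control Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Boolean control network is observable if its initial state can be recovered from its inputs and outputs. There are five standard ways to make this precise. The lower bound known for deciding them is NP-hardness, and Zhang and Zhang conjectured that observability is PSPACE-hard. We prove the conjecture and determine the exact complexity of all five notions: two are PSPACE-complete, one is EXPTIME-complete, and two are EXPSPACE-complete. All lower bounds hold with one input node and one output node. The EXPSPACE bounds hold even for controllable networks of bounded in-degree. We also show that the shortest input revealing the state of an $n$-node network has worst-case length $2^{\Theta(2^n)}$, already for update rules of linear size.

## 1 Introduction

This paper is about recovering the initial state of a Boolean control network (BCN), such as

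$$x_1(t+1)=u(t)\wedge x_2(t),\qquad x_2(t+1)=u(t)\wedge x_1(t),\qquad y(t)=x_1(t).$$

We choose the input $u$ and see only the output $y$. Here input 1 reveals the hidden bit $x_2$, while input 0 destroys it. So the network is observable if we ask for *some* input that reveals the state, but not if we ask that *every* long input does so. Further notions arise when the input may depend on the states to be told apart, or on the outputs seen so far.

**Observability in control theory** BCNs add inputs and outputs to Kauffman's model of gene regulation [6]. Four notions of observability were introduced for them in [3, 16, 4, 5], and an adaptive one in [13]. Laschov, Margaliot and Even [8] proved NP-hardness; see [15] for all four original notions. Zhang and Zhang [14] gave automata-based algorithms for these four. The algorithms take exponential time in the number of nodes for two notions, and doubly exponential time for the other two. Zhang and Zhang asked whether these costs can be reduced and whether observability is in NP, and they conjectured that it is PSPACE-hard. To our knowledge, no lower bound beyond NP-hardness has been proved for networks given by their update rules.

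**State identification in testing** For machines given by transition tables, such questions go back to Moore [10]. The closest work is that of Lee and Yannakakis [9]. They showed that the existence of preset distinguishing sequences, and of unique input/output sequences, is PSPACE-complete, while the adaptive case is polynomial. We use their idea of encoding an intersection of automata by an input that merges states when applied too early. Succinct descriptions often raise complexity by an exponential [12]. That principle, however, does not by itself give networks with few inputs, few outputs or sparse wiring. The difficulty is that every auxiliary node starts with an unknown value, which must also be recovered through the output.

We determine the complexity of all five notions. The conjecture of [14] holds for each of them. The two notions with doubly exponential algorithms are EXPSPACE-complete, and so are unconditionally outside NP. We also determine how long experiments can be, up to a constant factor in the exponent.

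**Organization** Section 2 defines networks and observability, and Section 3 lists the problems. Section 4 classifies them, Section 5 treats the length of experiments, and Section 6 treats networks given by tables. The main text contains the statements and the two principal constructions. Full proofs follow in the appendix.

## 2 Preliminaries

Let $\mathbb B=\{0,1\}$. A BCN with $n$ state nodes, $m$ input nodes and $q$ output nodes consists of maps $f:\mathbb B^n\times\mathbb B^m\to\mathbb B^n$ and $h:\mathbb B^n\to\mathbb B^q$. Each coordinate of these maps is given by a Boolean formula. The network is *simple* if $m=q=1$. It has *in-degree* $d$ if no formula mentions more than $d$ variables. It is *controllable* if every state can be reached from every state.

An input word $u_0\cdots u_{T-1}$ takes $x_0$ through the states $x_{t+1}=f(x_t,u_t)$ and produces the outputs $h(x_0)\cdots h(x_T)$. A word *separates* two states if it produces different outputs from them. It *identifies* $x$ if it separates $x$ from every other state. It is *distinguishing* if it identifies every state.

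**Definition 1 (Observability)** *A network is*

- multiple-experiment observable *[16] if any two distinct states are separated by some word;*
- strongly multiple-experiment observable *[3] if each state is identified by some word;*
- online observable *[13] if some strategy, which chooses the next input or stops according to the outputs seen so far, always stops and obtains different output sequences from different initial states;*
- single-experiment observable *[4] if it has a distinguishing word;*
- arbitrary-experiment observable *[5] if all sufficiently long words are distinguishing.*

Each notion implies the one listed before it.

A *command network* is defined like a BCN with one output node, except that its input ranges over a set of at most 15 *commands*. Each command has its own update formulas. When we describe a command, nodes that are not mentioned keep their values.

**Lemma 1** *Every command network $\mathcal N$ can be turned into a simple BCN $\mathcal N'$ with four more nodes, at a constant-factor cost in formula size, such that:*

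- *each of the first four notions of Definition 1 holds for $\mathcal N'$ iff it holds for $\mathcal N$;*
- *if $\mathcal N$ is controllable, so is $\mathcal N'$;*
- *a lower bound on the length of distinguishing words, or of words identifying some state, carries over from $\mathcal N$ to $\mathcal N'$;*
- *if the output of $\mathcal N$ is a state node and every node depends on at most $d$ state nodes, then $\mathcal N'$ has in-degree $d+5$.*

## 3 Basic Problems

The input to each problem is a BCN $\mathcal N$.

MULTIPLE: Is $\mathcal N$ multiple-experiment observable?

STRONG: Is $\mathcal N$ strongly multiple-experiment observable?

ONLINE: Is $\mathcal N$ online observable?

SINGLE: Is $\mathcal N$ single-experiment observable?

ARBITRARY: Is $\mathcal N$ arbitrary-experiment observable?

We also ask a quantitative question: how long can a shortest distinguishing or identifying word be?

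## 4 Decision problems

The upper bounds come from exploring pairs of states as in [14], and from the algorithm of [9].

**Proposition 1** MULTIPLE *and* ARBITRARY *are in* PSPACE, ONLINE *is in* EXPTIME, *and* STRONG *and* SINGLE *are in* EXPSPACE.

Most of our lower bounds start from an exponentially large family of automata that read the same word. Fix $\Gamma=\{0,1,\#\}$. A *monitor* $M$ has parameter bits $v\in\mathbb B^k$, where $k\ge1$, and work bits $c\in\mathbb B^\ell$. On a symbol $\gamma\in\Gamma$ it moves from $(v,c)$ to $(\pi(v),\delta(v,c,\gamma))$, where $\pi$ is a permutation of $\mathbb B^k$. Let $L(M,v)$ be the set of words leading from $(v,0^\ell)$ to a state with $c_1=1$, and let

$$L(M)=\bigcap_{v\in\mathbb B^k}L(M,v).$$

A monitor is *static* if $\pi$ is the identity. It is *local* if it is static and each bit of $\delta$ depends only on $\gamma$ and at most three bits of $(v,c)$.

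**Lemma 2** *Let $M$ be a static monitor whose map $\delta$ is given by a circuit with $\sigma$ gates of fan-in at most two. In polynomial time one can build a local monitor $M'$ with the same parameter bits and $O(\sigma+\ell)$ work bits, such that $L(M',v)=\theta^{-1}(L(M,v))$ for all $v$. Here $\theta:\Gamma^*\to\Gamma^*$ is a surjection that is independent of $v$ and does not increase length.*

The next lemma follows from a theorem of Barceló, Libkin and Reutter [1].

**Lemma 3** *Deciding whether $L(M)\neq\emptyset$ is* EXPSPACE-*hard, even for local monitors $M$ such that $L(M,v)\ne\emptyset$ for all $v$.*

### 4.1 Single-experiment observability

**Theorem 1** SINGLE *is* EXPSPACE-*complete. Hardness holds for simple controllable networks of in-degree 13 that are known to be online observable.*

From a monitor $M$ we build a command network $\mathcal A(M)$ with nodes $(o,c_1,\dots,c_\ell,e,v_1,\dots,v_k,s)$ and output $o$. The bit $e$ certifies that the monitor is running undisturbed, and $s$ is a hidden bit.

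| Command | Effect |
|---|---|
| $\mathsf{init}$ | $c\leftarrow0^\ell$, $e\leftarrow1$ |
| $\mathsf{step}_\gamma$, $\gamma\in\Gamma$ | if $e=1$, then $(v,c)\leftarrow(\pi(v),\delta(v,c,\gamma))$ |
| $\mathsf{scan}$ | $(o,c_1,\dots,c_\ell,e)\leftarrow(c_1,\dots,c_\ell,e,0)$ |
| $\mathsf{rot}$ | $o\leftarrow v_1$, $v\leftarrow(v_2,\dots,v_k,v_1)$, $e\leftarrow0$ |
| $\mathsf{fire}$ | $o\leftarrow s\wedge e\wedge c_1$, $s\leftarrow0$ |
| $\mathsf{load}_a$, $a\in\mathbb B$ | the first node gets $a$, and every other node gets the value of its predecessor |

Every node except $s$ can be read freely. There is only one chance to read $s$, and it succeeds only if the monitor accepts. An adaptive experiment can read $v$ first. A word fixed in advance must make the monitor accept for all $v$ at once.

**Lemma 4** *The network $\mathcal A(M)$ is controllable. Moreover:*

- *it is online observable if all $L(M,v)$ are nonempty, and it is not multiple-experiment observable if they are all empty;*
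- *it has a distinguishing word iff $L(M)\ne\emptyset$, and no such word is shorter than the shortest word of $L(M)$.*

### 4.2 Strong multiple-experiment observability

**Theorem 2** STRONG *is* EXPSPACE-*complete. Hardness holds for simple controllable networks of in-degree 13 that are known to be multiple-experiment observable.*

Now the word may depend on the state to be identified. We therefore make one state confusable with all copies of the monitor. The network $\mathcal B(M)$ has nodes $(o,g,v_1,\dots,v_k,c_1,\dots,c_\ell,s)$ and output $o$. Let $x^*$ be the state in which $g=1$ and all other nodes are 0.

| Command | Effect |
|---|---|
| $\mathsf{init}$ | if $g=0$, then $c\leftarrow0^\ell$ |
| $\mathsf{step}_\gamma$, $\gamma\in\Gamma$ | if $g=0$, then $(v,c)\leftarrow(\pi(v),\delta(v,c,\gamma))$ |
| $\mathsf{show}$ | $o\leftarrow g$, $s\leftarrow s\wedge\neg g$ |
| $\mathsf{scan}$ | $(o,v_1,\dots,v_k,c_1,\dots,c_\ell,s)\leftarrow(v_1,\dots,v_k,c_1,\dots,c_\ell,s\wedge\neg g,0)$ |
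| $\mathsf{fire}$ | if $g=1$, then $o\leftarrow s$; if $g=0$ and $c_1=0$, the state becomes $x^*$ |
| $\mathsf{load}_a$, $a\in\mathbb B$ | as in $\mathcal A(M)$ |

When $g=1$, reading any other node destroys $s$. A word identifying $x^*$ must therefore fire before it reads anything else. But firing sends every rejecting copy of the monitor to $x^*$.

**Lemma 5** *The network $\mathcal B(M)$ is controllable and multiple-experiment observable. It is strongly multiple-experiment observable iff $L(M)\ne\emptyset$. No word identifying $x^*$ is shorter than the shortest word of $L(M)$.*

Controllability is in PSPACE, by reachability between all pairs of states. Since $\mathrm{NP}\subseteq\mathrm{PSPACE}\subsetneq\mathrm{EXPSPACE}$, the two theorems give the following.

**Corollary 1** *Neither* STRONG *nor* SINGLE *is in* NP. *Testing the condition used for identification in [4], that a network is both controllable and single-experiment observable, is* EXPSPACE-*complete.*

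### 4.3 Multiple-experiment and arbitrary-experiment observability

These two notions can be checked one pair of states at a time, which saves an exponential.

**Theorem 3**
- MULTIPLE *is* PSPACE-*complete, even for simple controllable networks of in-degree 13.*
- ARBITRARY *is* PSPACE-*complete, even for simple networks that ignore their input.*

All five notions coincide for networks that ignore their input. Thus one input bit raises the complexity of SINGLE from PSPACE to EXPSPACE.

### 4.4 Online observability

**Theorem 4** ONLINE *is* EXPTIME-*complete, even for simple controllable networks.*

In the reduction, the experimenter may safely test a candidate state only after ruling out two others. The order of the tests then forms an accepting computation of an alternating machine.

## 5 Length of experiments

Rystsov proved that an $N$-state Mealy machine with a preset distinguishing sequence has one of length at most $3^{(1+o(1))N/6}$; see [11]. We show that networks with small update rules reach this bound, up to a constant factor in the exponent.

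**Theorem 5**
- *In a BCN with $n$ state nodes, shortest distinguishing and identifying words, when they exist, have length $2^{O(2^n)}$.*
- *For each $k\ge2$ there is a simple, controllable, single-experiment observable network with $k+13$ state nodes and formulas of size $O(k)$, whose distinguishing words all have length at least $2^{2^k}$.*
- *There is also such a network with $O(k)$ state nodes and in-degree 13.*

*Both lower bounds also hold for the words identifying one state of a strongly multiple-experiment observable network.*

*Proof sketch:* The $2^k$ copies of a monitor each check one column of a binary counter. Together they force the input to list doubly exponentially many counter values. We then apply Lemmas 4 and 5. □

An automaton with a nonempty language accepts a word shorter than its number of states. So every NFA for the distinguishing words of these networks needs more than $2^{2^k}$ states, and so does every complete DFA for the complement. The doubly exponential size of the automata in [14] is therefore unavoidable.

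Figure 1 collects our results, including those of the next section.

| Problem | Given by formulas | Given by tables |
|---|---|---|
| MULTIPLE | PSPACE-complete | in NLOGSPACE |
| STRONG | EXPSPACE-complete | PSPACE-complete |
| ONLINE | EXPTIME-complete | in PTIME |
| SINGLE | EXPSPACE-complete | PSPACE-complete |
| ARBITRARY | PSPACE-complete | in NLOGSPACE |

Figure 1: Complexity of observability. All lower bounds hold for simple networks.

## 6 Networks in algebraic form

Much work on BCNs uses the *algebraic form* of [3], a pair of matrices that list the full tables of $f$ and $h$. The conjecture of [14] can also be read with this encoding. It then holds for exactly two of the notions, unless $\mathrm{PTIME}=\mathrm{PSPACE}$. The following is essentially the result of [9] for Mealy machines, transferred to simple controllable networks.

**Theorem 6** *For networks in algebraic form,* MULTIPLE *and* ARBITRARY *are in* NLOGSPACE, *and* ONLINE *is in* PTIME. *The problems* STRONG *and* SINGLE *are* PSPACE-*complete, even for simple controllable networks.*

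## 7 Future work

We did not optimize the in-degree 13, and the least in-degree at which SINGLE is EXPSPACE-hard for simple networks remains open. Our reductions for ONLINE and ARBITRARY use unbounded in-degree. We do not know whether these two bounds hold for simple networks of bounded in-degree.

## 8 APPENDIX: COMPLETE PROOFS

We repeatedly use one observation: if two runs reach the same state before their outputs have differed, then they are never separated. For $w=\gamma_1\cdots\gamma_t\in\Gamma^*$, we write $\mathsf{step}_w$ for $\mathsf{step}_{\gamma_1}\cdots\mathsf{step}_{\gamma_t}$.

### Proof of Lemma 1

Number the commands from 0, so that no command has number 15. The states of $\mathcal N'$ are pairs $(x,\kappa)$, where $\kappa\in\{0,\dots,15\}$ is stored in four nodes. Input 0 replaces $\kappa$ by $\min(\kappa+1,15)$. Input 1 applies command number $\kappa$ to $x$, if there is such a command, and sets $\kappa$ to 0. The output is $h(x)$ if $\kappa=0$, it is 0 if $0<\kappa<15$, and it is 1 if $\kappa=15$. The claims on size and in-degree follow directly. We note two facts.

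(i) From states with $\kappa=0$, a binary word $w'$ executes a command word $w$ that depends only on $w'$, and $|w|\le|w'|$. Given $w'$, the outputs from $(x,0)$ on $w'$ and the outputs from $x$ on $w$ determine each other. Every $w$ arises in this way, by coding command $j$ as $0^j1$.

(ii) The word $0^{15}1$ takes $(x,\kappa)$ to $(x,0)$ and reveals $\kappa$. Indeed, among the outputs at times $0,\dots,15$, the last 0 occurs at time $14-\kappa$, and there is no 0 if $\kappa=15$.

By (i), any preset or adaptive experiment on $\mathcal N'$, restricted to the states $(x,0)$, gives an experiment on $\mathcal N$ that is no longer and separates the same pairs. Conversely, an experiment on $\mathcal N$ gives one on $\mathcal N'$: apply $0^{15}1$ and then the codes of the commands. By (ii) this separates all states with different counters. By (i) it separates $(x,\kappa)$ from $(y,\kappa)$ whenever the original experiment separates $x$ from $y$. This proves the first and third items.

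For controllability, go from $(x,\kappa)$ to $(x,0)$ by (ii), then to $(y,0)$ by (i), and finally to $(y,\kappa')$ by $0^{\kappa'}$. □

### Proof of Proposition 1

Let $N=2^n$. For SINGLE, guess a word letter by letter. Maintain the set of pairs of current states that come from distinct initial states not yet separated, and accept when this set is empty. The set takes $N^2$ bits. For STRONG, do the same for each state $x$ in turn, starting from the pairs that contain $x$. Savitch's theorem gives both EXPSPACE bounds.

For MULTIPLE, go through all pairs of distinct states and guess a separating word for each, storing only the current pair.

A network fails ARBITRARY iff some word of length $N^2$ fails to separate some pair of distinct states. Indeed, along such a word a pair of current states repeats, so the word can be pumped to unbounded lengths. The converse holds by taking prefixes. This condition can be checked by guessing the word while storing one pair and a counter. Both problems are therefore in PSPACE.

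For ONLINE, build the Mealy machine with transitions $f$ that outputs $(h(x),h(f(x,u)))$ on input $u$ in state $x$. Add an input that keeps the state and outputs $h(x)$. This machine has an adaptive distinguishing sequence iff the network is online observable. The existence of such a sequence is decidable in time polynomial in the size of the machine [9]. □

### Proof of Lemma 2

We may assume that every output of the circuit is a gate, counting any added identity gates in $\sigma$. Put $D=\sigma+2$. The work bits of $M'$ are the bits $c$, two bits $\lambda$ that hold a symbol, one bit for each gate, and clock bits $\tau_0,\dots,\tau_{D-1}$.

A single token moves cyclically through the clock, one place per step. We store $\tau_0$ negated, so in the all-zero state the token is at $\tau_0$. In each step:

- if the token is at $\tau_0$, then $\lambda$ takes the current input symbol;
- each gate bit takes the value of its gate on the current values of its arguments, where $\lambda$ stands for the input symbol;
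- if the token is at $\tau_{D-1}$, then $c$ takes the values of the output gates.

Otherwise $\lambda$ and $c$ are unchanged. This monitor is local.

The values of $v$, $c$ and $\lambda$ are constant from time $iD+1$ to time $iD+D-1$. By induction on $j$, a gate of depth $j$ is correct from time $iD+1+j$ to the end of this interval. All depths are at most $\sigma=D-2$. Hence at time $(i+1)D$ the bits $c$ have made exactly one more move of $M$, on input symbol number $iD+1$.

So we can let $\theta(w)$ consist of the first symbols of the complete length-$D$ blocks of $w$. This map is surjective and does not increase length. □

### Proof of Lemma 3

We use the following result [1, Theorem 1]. Let $E$ be a regular expression over a finite alphabet $\Sigma$ and a set of variables. For a map $\nu$ from the variables to $\Sigma$, let $\nu(E)$ be the expression obtained by substitution. It is EXPSPACE-complete to decide whether $\bigcap_\nu L(\nu(E))\neq\emptyset$.

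Let $\Sigma=\{a_1,\dots,a_r\}$, and let $\mathrm{code}$ be the morphism $a_j\mapsto1^j\#$. Use $k\ge1$ parameter bits, with a block of bits for each variable, so that every $v\in\mathbb B^k$ describes a map $\nu_v$ and every map is described. We build a static monitor with

$$L(M,v)=\{\#\,\mathrm{code}(w): w\in L(\nu_v(E))\}\ \cup\ \{0v\}.$$

If the first symbol is $\#$, the monitor decodes the letters with a counter. It maintains the set of reachable states of an NFA for $E$, reading the values of variables from $v$. If the first symbol is 0, it compares the rest of the word with $v$. Malformed words lead to a rejecting sink. This takes polynomially many work bits and a circuit that can be built in polynomial time.

Each $L(M,v)$ is nonempty. The word $0v$ is accepted only with parameter $v$, and there are at least two parameters. Thus $L(M)\ne\emptyset$ iff $\bigcap_\nu L(\nu(E))\ne\emptyset$. Now apply Lemma 2. Preimages under a surjection commute with intersection and preserve emptiness and nonemptiness. □

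### Proof of Lemma 4

Any state can be written by one load command per node, so the network is controllable.

The outputs on $P=\mathsf{scan}^{\ell+1}\mathsf{rot}^k$ are the initial values of $o,c,e,v$. After $P$, the nodes $v$ and $s$ have their initial values. If $w\in L(M,v)$, then continuing with $\mathsf{init}\ \mathsf{step}_w\ \mathsf{fire}$ outputs $s$.

If every $L(M,v)$ is nonempty, a strategy can choose $w$ after reading $v$, so the network is online observable. If $w\in L(M)$, then $P\ \mathsf{init}\ \mathsf{step}_w\ \mathsf{fire}$ is distinguishing.

For the remaining statements, let $x_{v,s}$ be the state with the given $v$ and $s$ and with all other nodes 0.

**Claim 1** *For every command word $W$ there are a word $w\in\Gamma^*$ with $|w|\le|W|$ and a permutation $\rho$ of $\mathbb B^k$ such that, for all $v$, if $W$ separates $x_{v,0}$ from $x_{v,1}$, then $w\in L(M,\rho(v))$.*

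*Proof:* We may assume that $W$ separates at least one such pair. Let $W_0$ be the longest prefix of $W$ without $\mathsf{fire}$ or a load command. During $W_0$, the runs from $x_{v,0}$ and $x_{v,1}$ differ only in $s$, so they are not separated. A load command would merge them. Hence $W_0$ is followed by $\mathsf{fire}$, which also merges them unless $e=c_1=1$ at that moment.

During $W_0$, the value of $e$ depends only on the commands. It is 1 at the end, so $W_0=W_1\,\mathsf{init}\ \mathsf{step}_w$ for some $W_1$ and $w$. Each command of $W_1$ acts on the parameter as the identity, as a rotation, or as $\pi$, and which of these it is does not depend on $v$. Thus $W_1$ acts on the parameter as a permutation $\rho$. The condition $c_1=1$ now says that $w\in L(M,\rho(v))$. □

If all $L(M,v)$ are empty, Claim 1 shows that no word separates $x_{v,0}$ from $x_{v,1}$. If $W$ is distinguishing, the claim applies to every $v$. Since $\rho$ is onto, it gives $w\in L(M)$ with $|w|\le|W|$. □

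### Proof of Lemma 5

Controllability again follows from the load commands.

Every state with $g=0$ is identified by $\mathsf{show}\ \mathsf{scan}^{k+\ell+1}$. The first command separates it from all states with $g=1$. On states with $g=0$, the outputs list the initial values of $o,g,v,c,s$.

On states with $g=1$, the word $\mathsf{fire}\ \mathsf{show}\ \mathsf{scan}^{k+\ell}$ outputs the initial values of $o,s,g,v,c$. So any two states are separated by some word.

Suppose that $w\in L(M)$, and consider

$$\mathsf{init}\ \mathsf{step}_w\ \mathsf{fire}\ \mathsf{show}\ \mathsf{scan}^{k+\ell}.$$

The prefix $\mathsf{init}\ \mathsf{step}_w$ fixes all states with $g=1$, so the word separates any two of them. From a state with $g=0$, this prefix leads to $c_1=1$. Then $\mathsf{fire}$ has no effect and $\mathsf{show}$ outputs 0, whereas it outputs 1 from states with $g=1$. So the word identifies every state with $g=1$, and the network is strongly multiple-experiment observable.

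Conversely, let $W$ identify $x^*$. Let $x^\circ$ be $x^*$ with $s$ changed to 1. Both states are fixed by $\mathsf{init}$ and by the step commands. They are merged by $\mathsf{show}$, by $\mathsf{scan}$ and by the load commands. Hence $W$ begins with $W_0\,\mathsf{fire}$, where $W_0$ consists of $\mathsf{init}$ and step commands. Along this prefix, $x^*$ stays fixed and outputs 0.

Let $y_v$ be the state with parameter $v$ and all other nodes 0. Its run outputs 0 throughout $W_0$. If it had $c_1=0$ after $W_0$, then $\mathsf{fire}$ would send it to $x^*$, and it would never be separated from $x^*$. So $c_1=1$ after $W_0$, for every $v$.

Let $\mathsf{step}_w$ be the part of $W_0$ after its last $\mathsf{init}$, or all of $W_0$ if it has no $\mathsf{init}$. When this part begins, the run from $y_v$ has work bits $0^\ell$ and parameter $\pi^j(v)$, for some $j$ independent of $v$. Since $\pi^j$ is onto, $w\in L(M)$, and $|w|\le|W|$. □

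### Proofs of Theorems 1 and 2

The upper bounds are in Proposition 1. For hardness, take a local monitor $M$ as in Lemma 3. Both $\mathcal A(M)$ and $\mathcal B(M)$ have nine commands.

In these networks a work bit depends on itself, on three arguments of $\delta$, and on its two neighbours in the list of nodes. It also depends on $e$ in $\mathcal A(M)$, and on $g$ and $c_1$ in $\mathcal B(M)$. That is at most eight nodes, and all other nodes depend on fewer.

Lemma 1 therefore gives simple controllable networks of in-degree 13, whose formulas have constant size. By Lemmas 4 and 5, they have the promised properties, and they are positive instances of SINGLE and STRONG, respectively, iff $L(M)\ne\emptyset$. □

### Proof of Theorem 3

The upper bounds are in Proposition 1. Fix a deterministic polynomial-space machine for a PSPACE-complete language, and an input to it. We assume that the machine halts in fewer than $2^r$ steps, with $r$ polynomial, and then stays in its final configuration.

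(Part 1) Take a static monitor that ignores its parameter, simulates one step of the machine per symbol, and sets $c_1=1$ on reaching an accepting configuration. Make it local by Lemma 2. The languages $L(M,v)$ are all nonempty if the machine accepts, and all empty otherwise. Now apply the first item of Lemma 4, and then Lemma 1 as above.

(Part 2) Let $c\in\mathbb B^\ell$ encode a flag $c_1$, a configuration, and a counter modulo $2^r$. Define $F:\mathbb B^\ell\to\mathbb B^\ell$ as follows. It always increments the counter. If the counter does not wrap around, $F$ performs one machine step and clears the flag. If it wraps around, $F$ sets the flag iff the configuration is accepting, and restores the initial configuration.

Machine steps are local, so $F$ has formulas of polynomial size. Their behaviour on invalid configurations does not matter. If the machine accepts, every orbit of $F$ reaches $c_1=1$. Otherwise the orbit of the initial configuration, with flag and counter 0, never does. Call this starting point $c^*$.

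Choose the least power of two $K>2\ell+4$. The network has a phase $p$, incremented modulo $K$ in each step, registers $c,d\in\mathbb B^\ell$, and a bit $s$ that never changes. It ignores its input and behaves as follows.

| Phase | Output | Update |
|---|---|---|
| $0$ | $s\wedge c_1$ | $(c,d)\leftarrow(F(c)\oplus d,\ c)$ |
| $1,\dots,\ell$ | $d_1$ | $d\leftarrow(d_2,\dots,d_\ell,0)$ |
| $\ell+1$ and $K-1$ | 0 | none |
| $\ell+2,\dots,K-2$ | 1 | none |

The update in phase 0 is the standard Feistel step, which is a bijection.

Suppose that two states produce the same infinite output. The last row produces runs of $K-\ell-3>\ell+1$ ones between two zeros, and all other runs of ones are shorter. So the two states have the same phase.

The value of $c$ in phase 0 is output during the next $\ell$ steps. From the second visit to phase 0 on, $d=0^\ell$ at each such visit. So at the second visit the two runs agree on $(c,d)$. Each step is injective on $(c,d)$ once its phase and output are known. Going backwards, the two initial states agree on $(c,d)$.

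From the second visit on, the values of $c$ in phase 0 follow an orbit of $F$. If the machine accepts, then $s$ is eventually output, so the two states are equal. There are finitely many pairs, so all sufficiently long words are distinguishing. If the machine rejects, the two states with $p=0$, $c=c^*$ and $d=0^\ell$ are never separated. □

### Proof of Theorem 4

The upper bound is in Proposition 1. Let $R\subseteq(\mathbb B^k)^3$ be given by a formula, and write $\mathbf 0$ for $0^k$. The *derivable* strings form the least set that contains $\mathbf 0$ and contains $p$ whenever $R(p,a,b)$ holds for derivable $a,b$.

**Claim 2** *Deciding whether all strings are derivable is* EXPTIME-*hard.*

*Proof:* Alternating polynomial space equals EXPTIME [2]. Take an alternating polynomial-space machine in which each non-halting configuration has two successors. Encode its configurations on a given input by nonzero strings. Let $R(p,a,b)$ hold in the following cases:

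- $p$ is an accepting halting configuration;
- $p$ is existential and $a$ is a successor of $p$;
- $p$ is universal and $a,b$ are its two successors;
- $a$ is the initial configuration.

This relation has a formula of polynomial size. The last case cannot be used before the initial configuration has been derived. So the initial configuration is derivable iff the machine accepts, and in that case every string is derivable. □

We build a command network with nodes $(o,r,z)$ and output $o$, where $z\in\mathbb B^k$ and $r=(p,a,b)\in\mathbb B^{3k}$.

| Command | Effect |
|---|---|
| $\mathsf{push}_i$, $i\in\mathbb B$ | $(o,r_1,\dots,r_{3k})\leftarrow(r_1,\dots,r_{3k},i)$ |
| $\mathsf{write}$ | $z\leftarrow p$ |
| $\mathsf{test}$ | if $R(p,a,b)$ and $p\notin\{\mathbf 0,a,b\}$, then $o\leftarrow[z=p]$, and $z\leftarrow\mathbf 0$ if $z\in\{a,b\}$ |

Here $[z=p]$ is the truth value of $z=p$. The network is controllable: push the desired $z$ into $p$, write it, and then push the desired $(o,r)$. By Claim 2 and Lemma 1, it remains to show that the network is online observable iff all strings are derivable.

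Suppose that all strings are derivable. List the nonzero ones as $p_1,p_2,\dots$ so that $R(p_j,a_j,b_j)$ holds for some $a_j,b_j\in\{\mathbf 0,p_1,\dots,p_{j-1}\}$. The strategy sees $o$ and reads $r$ by $3k$ pushes. Then, for $j=1,2,\dots$, it pushes $(p_j,a_j,b_j)$ and tests, stopping if the test outputs 1.

If the first $j-1$ tests output 0, then by induction $z$ is unchanged and lies outside $\{p_1,\dots,p_{j-1}\}$. So test $j$ does not change $z$ either. Thus the initial $z$ is $p_j$ if test $j$ outputs 1, and it is $\mathbf 0$ if no test does.

Conversely, suppose that the network is online observable. Let $y_z$ be the state $(0,0^{3k},z)$. Some word $W$ identifies $y_{\mathbf 0}$. For $z\neq\mathbf 0$, let $t(z)$ be the number of the first command of $W$ after which the outputs from $y_z$ and $y_{\mathbf 0}$ differ.

Before command $t(z)$, the two runs agree on $(o,r)$ and have not merged. So no $\mathsf{write}$ has occurred, and their last components are still $z$ and $\mathbf 0$. Hence command $t(z)$ is a test of a triple $(z,a,b)\in R$ with $z\notin\{a,b\}$.

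If $a\ne\mathbf 0$ and $t(a)\ge t(z)$, this test would merge the runs from $y_a$ and $y_{\mathbf 0}$ without separating them. So $a=\mathbf 0$ or $t(a)<t(z)$, and the same holds for $b$. By induction on $t(z)$, every $z$ is derivable. □

### Proof of Theorem 5

(Upper bounds) Let $N=2^n$. Consider the Mealy machine with transitions $f$ and outputs $(h(x),h(f(x,u)))$. A nonempty word is a preset distinguishing sequence for it iff the word is distinguishing for the network. So Rystsov's bound applies.

While a word is applied to identify $x$, record the current state of the run from $x$ and the set of current states of the other runs not yet separated from it. Along a shortest identifying word this record never repeats. So its length is less than $N2^N$.

(Lower bounds) Put $K=2^k\ge4$. Let $b_j$ be the $(K-1)$-bit binary notation of $j$, least significant bit first, and let

$$\omega=\#b_1\#b_2\cdots\#b_{2^{K-1}-1}.$$

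Number the positions of a word from 0. A position $t\equiv0\pmod K$ is *correct* if it holds $\#$. Any other position $t$ is *correct* if it holds the bit $\mu\oplus\chi$, where:

- $\mu$ is the bit at position $t-K$, or 0 if $t<K$;
- $\chi=1$ iff no 1 has occurred since the last $\#$.

This is the rule for incrementing a binary number, since there is a carry exactly when all lower bits of the result are 0. So a word whose positions are all correct agrees with $\omega$ as far as both extend.

We build a monitor whose copy with initial parameter $i$ checks the positions $t\equiv i\pmod K$. Regard $v$ as a residue modulo $K$ and let $\pi(v)=v-1$. Then copy $i$ has $v=0$ exactly when it reads these positions. It uses six work bits:

- one bit records that the first symbol has been read;
- one bit records whether a 1 has occurred since the last $\#$;
- two bits store a symbol $\mu$, which at the start of the first step is set to $\#$ if $v=0$ and to 0 otherwise;
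- one bit records that an error has been found;
- the bit $c_1$ is set after each step iff no error has been found and $\mu\ne0$.

Whenever $v=0$, the monitor checks that the current symbol is $\#$ if $\mu=\#$, and that it is $\mu\oplus\chi$ otherwise. It then stores the symbol in $\mu$. All formulas have size $O(k)$.

The last block of $\omega$ consists of ones, so $\omega\in L(M)$. Conversely, in any word of $L(M)$ all positions are correct, and copy $K-1$ has stored a 1. The most significant bit first becomes 1 in block number $2^{K-2}$. So the word has length at least $K\cdot2^{K-2}\ge2^K$.

The networks $\mathcal A(M)$ and $\mathcal B(M)$ have $k+9$ nodes. Lemmas 4, 5 and 1 now give the required networks with $k+13$ nodes.

For bounded in-degree, make the monitor static: count the position modulo $K$ in $k$ further work bits, and compare this count with $v$. This takes a circuit of size $O(k)$. Lemma 2 gives a local monitor with $O(k)$ bits, whose language is nonempty and has no word shorter than $2^K$. We conclude as in the proofs of Theorems 1 and 2. □

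### Proof of Theorem 6

When the tables are part of the input, the procedures of Proposition 1 give the stated upper bounds. For ARBITRARY we also use that NLOGSPACE is closed under complement.

It is PSPACE-complete to decide whether given DFAs $D_1,\dots,D_r$ over $\{0,1\}$ accept a common word [7]. Let the parameter $v$ select one of the automata, so that each is selected by some $v$. Build a static monitor with $L(M,v)=L(D_v)\,\#$, using the work bits to store the current state of $D_v$ in binary.

This monitor has logarithmically many bits. So the networks obtained from $\mathcal A(M)$ and $\mathcal B(M)$ by Lemma 1 have tables that can be computed in polynomial time. By Lemmas 4 and 5, they are positive instances of SINGLE and STRONG, respectively, iff the automata accept a common word. □
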